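# A Short Proof That Intersecting Families Are Hard to Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, De, Li, Nadimpalli and Servedio proved that, for $1/\sqrt n\le\varepsilon<c$, non-adaptively $\varepsilon$-testing whether $f:\{0,1\}^n\to\{0,1\}$ is intersecting takes $2^{\Omega(n^{1/4}/\sqrt\varepsilon)}$ queries, even with two-sided error. We give a short, self-contained proof over the whole range of $\varepsilon$. Our yes-functions evaluate one random monotone function at two complementary points, and our no-functions use two independent copies instead. They are compared by one coupling and one exact moment identity. The same tools also give:

- a two-sided non-adaptive lower bound of $2^{\Omega(\sqrt{n\log(1/\varepsilon)})}$ for $2^{-n}\le\varepsilon\le n^{-0.51}$;
- brief proofs of their other two lower bounds, for one-sided testing of intersectingness and for testing union-closedness.

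## 1 Introduction

Monotonicity of a Boolean function can be tested with $\tilde O(\sqrt n/\varepsilon^2)$ non-adaptive queries [KMS18]. Chen, De, Li, Nadimpalli and Servedio [CDLNS24b] found that two similar-looking properties of set systems are much harder to test. Identify $\{0,1\}^n$ with the subsets of $[n]$. A function $f$ is *intersecting* if $f(x)=f(y)=1$ implies $x\cap y\ne\emptyset$. It is *union-closed* if $f(x)=f(y)=1$ implies $f(x\cup y)=1$.

**This Work.** We simplify the proof of their main theorem, the two-sided lower bound for intersectingness, by using a different pair of hard distributions.

### 1.1 Main Results

Below, $c>0$ is a small enough absolute constant. Testers may have two-sided error unless we say otherwise.

**Theorem 1** (Two-sided lower bound for intersectingness [CDLNS24b]). *Let $1/\sqrt n\le\varepsilon<c$. Every non-adaptive $\varepsilon$-tester for intersectingness of $f:\{0,1\}^n\to\{0,1\}$ makes $2^{\Omega(n^{1/4}/\sqrt\varepsilon)}$ queries.*

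The proof is complete by the end of Section 3.2. A different choice of its two parameters gives the next bound, which [CDLNS24b] obtained only for one-sided testers.

**Theorem 2** (Two-sided lower bound for small $\varepsilon$). *Let $2^{-n}\le\varepsilon\le n^{-0.51}$. Every non-adaptive $\varepsilon$-tester for intersectingness makes $2^{\Omega(\sqrt{n\log(1/\varepsilon)})}$ queries.*

This matches the $\mathrm{poly}(n^{\sqrt{n\log(1/\varepsilon)}},1/\varepsilon)$-query tester of [CDLNS24b] up to a factor $O(\log n)$ in the exponent. We also recover the remaining lower bounds of that paper.

**Theorem 3** (One-sided lower bound for intersectingness [CDLNS24b]). *Let $2^{-n}\le\varepsilon<c$. Every non-adaptive one-sided $\varepsilon$-tester for intersectingness makes $2^{\Omega(\sqrt{n\log(1/\varepsilon)})}$ queries.*

**Theorem 4** (Two-sided lower bound for union-closedness [CDLNS24b]). *Let $2^{-n^{0.49}}\le\varepsilon<c$. Every non-adaptive $\varepsilon$-tester for union-closedness makes $n^{\Omega(\log(1/\varepsilon))}$ queries.*

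### 1.2 Techniques

**The Original Proof.** The construction of [CDLNS24b] splits $[n]$ at random into control variables $C$ and action variables $A$, and adds two further variables. A random DNF on $C$ defines cells, each consisting of the points that satisfy one given term and no other. A random bit for each cell selects among four functions of the action variables.

Their distance analysis counts uniquely satisfying points and builds matchings with Hall's theorem. Their indistinguishability analysis conditions on a bad event, which is bounded by two different estimates according to the distance between two queries.

**Our Proof.** We keep the hidden partition and a random DNF. We need no cells, cell bits, extra variables, matchings or case split, and a single threshold replaces the four action functions.

For any monotone $M$, the sets $x$ with
$$M(x\cap C)=1\quad\text{and}\quad M(C\setminus x)=0$$
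form an intersecting family. If the second condition uses an independent copy $M'$, many disjoint pairs appear. In both cases we keep only the *light* sets, those with $|x\cap A|\le|A|/2-k$.

We choose the terms of $M$ by independent coins. One copy can then be told from two only if some term lies in both $x\cap C$ and $C\setminus y$ for light queries $x,y$. Let $Z$ be the complement of $x\cup y$. Each control variable in $Z$ lowers our bound on the probability of such a term by a fixed factor, while lightness forces $Z$ to contain at least $2k$ action variables. A one-line identity, (2) below, combines these two facts into a bound of $O(4^{-k})$ for every pair of queries.

### 1.3 Related Work

The closest earlier work is [CDLNS24b]. Hiding a set of action variables, and separating their low and high Hamming weights by a gap, is due to Pallavoor, Raskhodnikova and Waingarten [PRW22]. Placing Talagrand's random DNF [Tal96] on the control variables is due to [CDLNS24a], as is the balance of parameters that produces $n^{1/4}/\sqrt\varepsilon$. Our random function is a Poissonized variant of that DNF, truncated by Hamming weight as in [BB16, CDLNS24a]. The use of two complementary action strings in Section 4 comes from [CDLNS24b].

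It is folklore that the conjunction of a monotone function with its dual is intersecting. Poissonization, exponential moments and averaging over random disjoint pairs are standard devices.

Constructions with incomparable cells have since been used for distribution-robust testing [CFHS26] and for testing from quantum examples [Nai26]. Haviv and Parnas [HP24] study intersectingness testing for uniform families.

## 2 Preliminaries

Logarithms are base 2, $n$ is sufficiently large, and all implicit constants are absolute. Random objects are in boldface. We write $f|_Q$ for the restriction of $f$ to $Q$, and $d_{\rm TV}$ for total variation distance.

A function is *$\varepsilon$-far* from a property if it differs from each function with the property on at least $\varepsilon2^n$ inputs. An *$\varepsilon$-tester* accepts functions with the property and rejects $\varepsilon$-far functions, each with probability at least $2/3$. It is *one-sided* if it always accepts the former, and *non-adaptive* if it chooses all queries before seeing any answer.

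**Fact 5.** *Let $\mathbf X\sim\mathrm{Bin}(m,1/2)$ with $m$ large.*

*(a) If $1\le h\le2\sqrt m$, then $\Pr[|\mathbf X-m/2|\le h]=\Omega(h/\sqrt m)$.*

*(b) If $0\le k\le m/4$, then $\Pr[\mathbf X\le m/2-k]\ge2^{-O(1+k^2/m)}$.*

Both parts follow by summing the standard Stirling estimate $\Pr[\mathbf X=j]\ge 2^{-(m-2j)^2/m}/\sqrt{2m}$. For (b), sum over the $\lfloor\sqrt m\rfloor$ largest integers $j\le m/2-k$.

### 2.1 Lower Bounds from Indistinguishability

We use Yao's principle [Yao77] in the following form.

**Fact 6.** *Suppose that $\mathbf f_{\rm yes}$ always has a property, and that $\mathbf f_{\rm no}$ is $\varepsilon$-far from it with probability at least a constant $\delta>0$. If $d_{\rm TV}(\mathbf f_{\rm yes}|_Q,\mathbf f_{\rm no}|_Q)\le\eta|Q|^2$ for every set $Q$ of inputs, then every non-adaptive $\varepsilon$-tester makes $\Omega(\eta^{-1/2})$ queries.*

*Proof.* Reduce the tester's error to $\delta/4$ by $O(1)$ repetitions. Its rejection probabilities on $\mathbf f_{\rm no}$ and $\mathbf f_{\rm yes}$ then differ by at least $\delta/2$. Some fixing of its coins preserves this gap, and the resulting query set satisfies $\eta|Q|^2\ge\delta/2$. ∎

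### 2.2 A Random DNF with Independent Coins

**Definition 7.** Let $C\subseteq[n]$ and let $h\ge1$ be real. Declare each $T\subseteq C$ to be a *term* by an independent coin with success probability $1-e^{-\mu(T)}$, where
$$\mu(T):=h^{-|T|}(1+1/h)^{-|C|/2}.$$
For $u\subseteq C$, set $\mathbf M(u)=1$ if $u$ contains a term or $|u|>|C|/2+h$, and $\mathbf M(u)=0$ otherwise. We write $\mathcal M(C,h)$ for the distribution of $\mathbf M$.

The function $\mathbf M$ is monotone. By the binomial theorem,
$$\Pr[u\text{ contains no term}]=e^{-\lambda(u)},\qquad\text{where }\ \lambda(u):=\sum_{T\subseteq u}\mu(T)=(1+1/h)^{|u|-|C|/2}.\tag{1}$$

Let $\mathbf M,\mathbf M'\sim\mathcal M(C,h)$ be independent. Call $u\subseteq C$ *good* if
$$\mathbf M(u)=\mathbf M(C\setminus u)=1\quad\text{and}\quad\mathbf M'(u)=\mathbf M'(C\setminus u)=0.$$
The good sets are closed under complementation in $C$.

**Lemma 8.** *If $|C|\ge n/2$ and $1\le h\le\sqrt n$, then with probability $\Omega(1)$ an $\Omega(h/\sqrt n)$ fraction of the subsets of $C$ are good.*

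*Proof.* Call $u$ *balanced* if $\big||u|-|C|/2\big|\le h$. By Fact 5(a), an $\Omega(h/\sqrt n)$ fraction of the subsets of $C$ are balanced.

Fix a balanced $u$. Then $\lambda(u),\lambda(C\setminus u)\in[1/e,e]$, so by (1) each of the bits $\mathbf M(u)$ and $\mathbf M(C\setminus u)$ takes each value with probability at least $e^{-e}$. The two bits have nonnegative covariance, since they both vanish with probability $e^{-\lambda(u)-\lambda(C\setminus u)+\mu(\emptyset)}$. The same holds for $\mathbf M'$, so $u$ is good with probability at least $e^{-4e}=:2\gamma$.

The fraction of balanced sets that are good lies in $[0,1]$ and has mean at least $2\gamma$. It is therefore at least $\gamma$ with probability at least $\gamma$. ∎

**Lemma 9** (One copy versus two). *For any fixed families $U,V$ of subsets of $C$,*
$$d_{\rm TV}\big((\mathbf M|_U,\mathbf M|_V),\ (\mathbf M|_U,\mathbf M'|_V)\big)\le6\sum_{u\in U,\,v\in V}(1+1/h)^{-|v\setminus u|}.$$

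*Proof.* Build $\mathbf M''$ using the coin of $\mathbf M$ for each $T$ contained in a member of $U$, and the coin of $\mathbf M'$ for every other $T$. Then $\mathbf M''\sim\mathcal M(C,h)$ and $\mathbf M''|_U=\mathbf M|_U$. So the distance is at most $\Pr[\mathbf M''|_V\ne\mathbf M'|_V]$.

If $\mathbf M''(v)\ne\mathbf M'(v)$, then $|v|\le|C|/2+h$, and for some $u\in U$ the set $u\cap v$ contains a term of $\mathbf M$ or $\mathbf M'$. For a fixed $u$ and a fixed $v$ of such size, (1) bounds the probability of this by
$$2\lambda(u\cap v)=2\lambda(v)(1+1/h)^{-|v\setminus u|}\le2e\,(1+1/h)^{-|v\setminus u|}.$$
Take a union bound over $u$ and $v$. ∎

## 3 Lower Bounds for Intersecting Families

Fix real parameters $1\le h\le\sqrt n$ and $0\le k\le n/(16h)$. Put each $i\in[n]$ into $\mathbf A$ independently with probability $1/(h+2)$, and let $\mathbf C:=[n]\setminus\mathbf A$. Draw independent $\mathbf M,\mathbf M'\sim\mathcal M(\mathbf C,h)$. Call $x\subseteq[n]$ *light* if $|x\cap\mathbf A|\le|\mathbf A|/2-k$, and define
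$$\begin{aligned}
\mathbf f_{\rm yes}(x)=1&\iff x\text{ is light},\quad\mathbf M(x\cap\mathbf C)=1,\quad\mathbf M(\mathbf C\setminus x)=0;\\
\mathbf f_{\rm no}(x)=1&\iff x\text{ is light},\quad\mathbf M(x\cap\mathbf C)=1,\quad\mathbf M'(\mathbf C\setminus x)=0.
\end{aligned}$$

### 3.1 Distance from Intersecting Families

**Lemma 10.** *The function $\mathbf f_{\rm yes}$ is always intersecting.*

*Proof.* If $\mathbf f_{\rm yes}(x)=\mathbf f_{\rm yes}(y)=1$, then $\mathbf M(x\cap\mathbf C)=1$ and $\mathbf M(\mathbf C\setminus y)=0$. By monotonicity $x\cap\mathbf C\not\subseteq\mathbf C\setminus y$, so $x$ meets $y$. ∎

**Lemma 11.** *With probability $\Omega(1)$, the function $\mathbf f_{\rm no}$ is $\frac h{\sqrt n}\,2^{-O(1+k^2h/n)}$-far from intersecting.*

*Proof.* The mean of $|\mathbf A|$ lies in $[n/(3h),n/3]$ and tends to infinity. By Chebyshev's inequality, $n/(4h)\le|\mathbf A|\le n/2$ with probability $1-o(1)$. Fix such an $A$, and fix $M,M'$ for which the conclusion of Lemma 8 holds. Then $f_{\rm no}$ equals 1 on
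$$W:=\{x: x\text{ is light and }x\cap C\text{ is good}\}.$$
The two conditions concern disjoint sets of coordinates, so Fact 5(b) gives
$$|W|/2^n\ge\frac h{\sqrt n}\,2^{-O(1+k^2h/n)}.$$

Draw $\mathbf x$ uniformly from $W$. Let $\mathbf y$ be the union of $C\setminus\mathbf x$ and a uniformly random subset of $A\setminus\mathbf x$ of size $|\mathbf x\cap A|$. Such subsets exist because $\mathbf x$ is light. Then $\mathbf y$ is also uniform on $W$: complementation permutes the good sets, and by symmetry $\mathbf y\cap A$ is uniform given its size.

Since $\mathbf x\cap\mathbf y=\emptyset$, every intersecting $g$ satisfies $g(\mathbf x)+g(\mathbf y)\le1$. Taking expectations shows that $g$ vanishes on at least half of $W$. ∎

### 3.2 Indistinguishability of the Two Distributions

The density of $\mathbf A$ was chosen so that, for every fixed $Z\subseteq[n]$,
$$\mathbb E\Big[2^{|Z\cap\mathbf A|}(1+1/h)^{-|Z\cap\mathbf C|}\Big]=\Big(\frac2{h+2}+\frac{h+1}{h+2}\cdot\frac h{h+1}\Big)^{|Z|}=1.\tag{2}$$

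**Lemma 12.** *For every set $Q$ of inputs, $d_{\rm TV}(\mathbf f_{\rm yes}|_Q,\mathbf f_{\rm no}|_Q)\le6\cdot4^{-k}|Q|^2$.*

*Proof.* Condition on $\mathbf A=A$. Let $L$ be the set of light queries in $Q$, and put
$$U:=\{x\cap C:x\in L\},\qquad V:=\{C\setminus y:y\in L\}.$$
The same rule computes $\mathbf f_{\rm yes}|_Q$ from $(\mathbf M|_U,\mathbf M|_V)$ and $\mathbf f_{\rm no}|_Q$ from $(\mathbf M|_U,\mathbf M'|_V)$.

Write $Z_{xy}:=[n]\setminus(x\cup y)$. Then $(C\setminus y)\setminus(x\cap C)=Z_{xy}\cap C$, and $|Z_{xy}\cap A|\ge2k$ whenever $x$ and $y$ are light. By Lemma 9, the conditional distance is at most
$$6\sum_{x,y\in L}(1+1/h)^{-|Z_{xy}\cap C|}\ \le\ 6\cdot4^{-k}\sum_{x,y\in Q}2^{|Z_{xy}\cap A|}(1+1/h)^{-|Z_{xy}\cap C|}.$$
Average over $\mathbf A$ and apply (2). ∎

*Proof of Theorem 1.* Take $k=\sqrt{n/h}$, which is at most $n/(16h)$ because $n/h\ge\sqrt n\ge256$. By Lemma 11, there is an absolute constant $c_1\in(0,1]$ such that $\mathbf f_{\rm no}$ is $(c_1h/\sqrt n)$-far from intersecting with probability $\Omega(1)$.

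Given $1/\sqrt n\le\varepsilon<c_1$, set $h=\varepsilon\sqrt n/c_1$, which lies in $[1,\sqrt n]$. By Lemmas 10 and 12 and Fact 6, every non-adaptive $\varepsilon$-tester makes $\Omega(2^k)$ queries, and $k=\sqrt{c_1}\,n^{1/4}/\sqrt\varepsilon$. ∎

### 3.3 The $2^{\Omega(\sqrt{n\log(1/\varepsilon)})}$ Lower Bounds

In this subsection $h=1$ and $k=\kappa\sqrt{n\log(1/\varepsilon)}$ for a constant $0<\kappa\le1/16$. Since $\varepsilon\ge2^{-n}$, we have $k\le n/16$. Choose $\kappa$ small enough that the factor $2^{-O(1+k^2/n)}$ in Lemma 11 is $\Omega(\varepsilon^{0.01})$.

*Proof of Theorem 2.* Here $n^{-1/2}\ge\varepsilon^{50/51}$. The distance in Lemma 11 is therefore $\Omega(\varepsilon^{50/51+0.01})$, which exceeds $\varepsilon$ for large $n$. Lemmas 10 and 12 and Fact 6 again give $\Omega(2^k)$ queries. ∎

*Proof of Theorem 3.* Take $c$ small enough that $k\ge2\sqrt n$. Let $\mathbf f(x)=1$ exactly when $x$ is light and $\big||x\cap\mathbf C|-|\mathbf C|/2\big|\le k/2$.

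The subsets of $\mathbf C$ allowed by the second condition are closed under complementation, and they have density at least $3/4$ by Chebyshev's inequality. Use them in place of the good sets in the proof of Lemma 11. This shows that, with probability $1-o(1)$, the function $\mathbf f$ is $\Omega(\varepsilon^{0.01})$-far from intersecting, and hence $\varepsilon$-far if $c$ is small.

A one-sided tester can reject only after querying disjoint $x,y$ with $\mathbf f(x)=\mathbf f(y)=1$. Otherwise, extending its answers by zeros gives an intersecting function.

Fix disjoint $x,y$. If both have value 1, then $|Z_{xy}\cap\mathbf A|\ge2k$ and $|Z_{xy}\cap\mathbf C|\le k$, so the random variable in (2) is at least $2^k$. By Markov's inequality this has probability at most $2^{-k}$. A $q$-query tester therefore needs $q^22^{-k}\ge2/3-o(1)$. ∎

## 4 Lower Bound for Union-Closed Families

Let $h=\sqrt n$ and $r=\lfloor\log(1/\varepsilon)/4\rfloor$, so that $1\le r\le n^{0.49}/4$. Draw uniformly random disjoint $r$-sets $\mathbf A_1,\mathbf A_2\subseteq[n]$. Put $\mathbf A:=\mathbf A_1\cup\mathbf A_2$ and $\mathbf C:=[n]\setminus\mathbf A$, and draw independent $\mathbf M,\mathbf M'\sim\mathcal M(\mathbf C,h)$. Define
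$$\mathbf f_{\rm no}(x):=\begin{cases}\mathbf M(x\cap\mathbf C)&\text{if }x\cap\mathbf A\in\{\mathbf A_1,\mathbf A_2\},\\ \mathbf M'(x\cap\mathbf C)&\text{if }x\cap\mathbf A=\mathbf A,\\ 0&\text{otherwise.}\end{cases}$$
Define $\mathbf f_{\rm yes}$ in the same way with $\mathbf M$ in place of $\mathbf M'$.

*Proof of Theorem 4.* The function $\mathbf f_{\rm yes}$ is union-closed, because $\{\mathbf A_1,\mathbf A_2,\mathbf A\}$ is union-closed and $\mathbf M$ is monotone.

For $\mathbf f_{\rm no}$, each good $u$ gives a violating triple $(u\cup\mathbf A_1,\,u\cup\mathbf A_2,\,u\cup\mathbf A)$, and no two of these triples share a point. By Lemma 8, with probability $\Omega(1)$ the distance from union-closedness is $\Omega(4^{-r})=\Omega(\sqrt\varepsilon)$. This is at least $\varepsilon$ if $c$ is small.

Now fix a query set $Q$, condition on $A_1,A_2$, and apply Lemma 9 with
$$U:=\{x\cap C:x\in Q,\ x\cap A\in\{A_1,A_2\}\},\qquad V:=\{y\cap C:y\in Q,\ A\subseteq y\}.$$
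Consider $x,y\in Q$ and let $t=|y\setminus x|$. This pair contributes to the bound only if $(y\setminus x)\cap\mathbf A\in\{\mathbf A_1,\mathbf A_2\}$, which has probability at most $2(t/n)^r$. Its contribution is then at most
$$6(1+1/h)^{-(t-r)}\le6\cdot2^r\,2^{-t/h},$$
where we used $1+1/h\le2\le(1+1/h)^h$.

The inequality $z\le2^z$ at $z=t/(rh)$ gives $t^r2^{-t/h}\le(rh)^r$. Averaging over $\mathbf A_1,\mathbf A_2$, we get
$$d_{\rm TV}(\mathbf f_{\rm yes}|_Q,\mathbf f_{\rm no}|_Q)\le12\,(2rh/n)^r\,|Q|^2\le12\,n^{-0.01r}\,|Q|^2.$$
Fact 6 gives $\Omega(n^{0.005r})=n^{\Omega(\log(1/\varepsilon))}$ queries. ∎

## 5 Discussion

The proof of Theorem 1 uses non-adaptivity twice. In Lemma 9 the families $U,V$ are fixed before the coins are tossed, and in (2) the set $Z$ is fixed before $\mathbf A$ is drawn. The argument therefore does not extend directly to adaptive testers. It also leaves the gap at constant $\varepsilon$ unchanged, since Lemma 11 gives constant distance only when $h=\Omega(\sqrt n)$ and $k=O(n^{1/4})$.

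**Question.** For constant $\varepsilon$, where between $2^{\Omega(n^{1/4})}$ and $2^{\tilde O(\sqrt n)}$ does the two-sided non-adaptive query complexity of intersectingness lie?
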